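\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\vec}{\mathbf}

\begin{document}

\title[A short proof for $k$-negations fragments]{A Short Proof of Polynomial-Time Decidability of $k$-Negations Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Haase, Mansutti and Pouly: for
every fixed $k$, formulae of weak Presburger arithmetic with at most $k$
negations can be decided, and their solution sets computed, in polynomial time.
The proof rests on one case distinction. When $m$ cosets are removed from a coset,
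either all of them have index greater than $m$ and cannot cover it, or the
complement of one of them is a union of fewer than $m$ cosets. The only external
tool is polynomial-time linear algebra over the integers.

We also reprove the generic framework of the same authors and its two other
instantiations. For weak Presburger arithmetic, the proof gives a stronger bound:
the degree of the polynomial does not depend on $k$.
\end{abstract}

\maketitle

\section{Introduction}

Deciding first-order sentences is PSPACE-hard over every structure with equality
and at least two elements~\cite{Sto76}, so efficient algorithms have to restrict
the syntax. For Presburger arithmetic, the theory of $(\ZZ,0,1,+,\leq)$, even
severe restrictions may not suffice: Nguyen and Pak proved NP-hardness for
sentences with a fixed number of variables and inequalities~\cite{NP22}. Replacing
the order by equality gives \emph{weak Presburger arithmetic} (weak PA), the
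theory of $(\ZZ,0,1,+,=)$. Unrestricted, it is as hard as Presburger
arithmetic~\cite{CHHM22}. However, Haase, Mansutti and Pouly~\cite{HMP26} showed
that weak PA formulae from the grammar
\[
  \Phi ::= \alpha \mid \Phi\land\Phi \mid \lnot\Phi \mid \exists x\,\Phi
  \qquad (\alpha \text{ atomic})
\]
are decidable in polynomial time once the number $k$ of negations is fixed. The
numbers of variables and conjunctions remain unbounded, and the algorithm also
computes the set of solutions. They derive this from a generic theorem on
first-order theories.

Their proof has two substantial parts. The generic part develops a calculus of
mutually recursive operations on Hausdorff's difference normal form. The
arithmetic part determines when a slice of a shifted lattice is covered by the
slices of $m$ others. It passes to full dimension using orthogonal lattices,
counts points using determinants, applies inclusion--exclusion, and enumerates up
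to $2^{2^m}$ patterns of intersections.

The contribution of this paper is a proof that needs none of these steps. For the
generic part, we compute with arbitrary Boolean combinations of boundedly many
sets, and convert to difference normal form once, at the end. For the arithmetic
part, we keep existentially quantified systems of equations as they are. The one
remaining task is to eliminate the block $\exists\vec y$ from
\[
  \exists \vec y\,(Z\land\lnot X_1\land\dots\land\lnot X_m),
\]
where $Z$ and the $X_i$ are such systems. Once the other variables are fixed, $Z$
defines the empty set or a coset of a group $H$, and $Z\land X_i$ defines the empty
set or a coset of a subgroup $H_i\subseteq H$. These groups do not depend on the
values fixed. There are two cases.
\begin{itemize}
  \item If every $H_i$ has index greater than $m$, a union bound shows that all
  negated conjuncts can be deleted.
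  \item If some $H_i$ has index at most $m$, then avoiding one of its cosets means
  lying in one of the few others. We branch on these and continue with $m-1$
  negated conjuncts.
\end{itemize}
The same recursion decides satisfiability, so no separate inclusion test is needed.
It creates no new coefficients of variables, and as a result it runs in time
$f(k)\cdot|\Phi|^{c}$ for an absolute constant $c$. The bound in~\cite{HMP26} allows
the exponent to depend on $k$.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:framework} reduces the
fixed negation fragment of any theory to four requirements.
Section~\ref{sec:dfnf} deduces the generic theorem of~\cite{HMP26} from its original
hypotheses (Theorem~\ref{thm:generic}). Section~\ref{sec:wpa} proves the theorem on
weak PA (Theorem~\ref{thm:wpa}); it uses Section~\ref{sec:dfnf} only to format the
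output. Section~\ref{sec:further} treats the other two theories considered
in~\cite{HMP26}. No result of that paper is used in any proof.

\subsection{Related work}
Apart from~\cite{HMP26}, the closest work is the theorem of Baur~\cite{Bau76} and
Monk~\cite{Mon75} that, in a module, every formula is equivalent to a Boolean
combination of primitive positive formulae; see also Weispfenning~\cite{Wei85}. From
that theory we take the use of primitive positive formulae, the observation that
their slices are cosets, and the reduction to the formula displayed above. A
related fact in harmonic analysis is that homomorphic images of Boolean
combinations of cosets are again such combinations; see Schreiber~\cite{Sch70}.

The standard proof of the Baur--Monk theorem~\cite[\S1]{Zie84} discards subgroups of
infinite index by a lemma of B.\,H.~Neumann~\cite{Neu54}. It then applies
inclusion--exclusion to the indices of all intersections of the remaining
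subgroups. The argument in~\cite[\S8]{HMP26} has the same shape. Banerjee~\cite{Ban26}
uses test sets for coverings by cosets to prove an infinitary normal form. Our
recursion only asks whether an index exceeds $m$.

Each of our two cases has a classical source. That a covering by $m$ cosets
involves a subgroup of index at most $m$ is due to Neumann~\cite{Neu54}; we include
a short averaging proof for abelian groups. Replacing a negated congruence by the
other residue classes is a standard step in quantifier elimination for Presburger
arithmetic~\cite{Pre29}, where it can be exponentially expensive. What we add is that
the first fact limits the second step to at most $m$ branches, whatever the dimension
and the coefficients, and that the two together suffice.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fixed negations fragments}
Fix a structure, and write $\equiv$ for equivalence of formulae in it. The
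\emph{$k$ negations satisfiability problem} asks whether a formula $\Phi$ from the
grammar above, with at most $k$ occurrences of $\lnot$, has a solution. We assume
that the variables of $\Phi$ are among $x_1,\dots,x_{|\Phi|}$, and that none is
quantified twice or occurs both free and bound. Renaming achieves this in polynomial
time. The empty conjunction is $\top$, the empty disjunction is $\bot$, and
$\Phi-\Psi$ abbreviates $\Phi\land\lnot\Psi$.

\subsection{Representations and parametrised complexity}
Fix a collection of \emph{basic formulae}. A basic formula $X$ is a word that denotes
a set of tuples, read as a predicate on $x_1,x_2,\dots$, and has a \emph{weight}
$\theta(X)\geq1$. The encoding is arbitrary: it could be a system of equations, an
automaton or a geometric object.

A \emph{combination} is built from basic formulae using $\bot,\land,\lor,\lnot$. Its
weight is the number of connectives plus the weights of all occurrences of basic
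formulae. A \emph{cell} is a combination
\[
  Z\land\lnot X_1\land\dots\land\lnot X_m
  \qquad(m\geq0;\ Z,X_1,\dots,X_m\text{ basic}).
\]

Conjunctions $\Psi$ of atomic formulae have a weight $\xi(\Psi)\geq1$ of their own.
For a first-order formula $\Phi$, let $\xi(\Phi)$ be the largest weight of a
conjunction of distinct occurrences of atoms in $\Phi$. (This extension of $\xi$ is
left implicit in~\cite{HMP26}.) An input formula $\Phi$ with $k$ negations has weight
$k+\xi(\Phi)$. The weights of several arguments are added, and tuples of variables
contribute nothing.

An algorithm is \emph{UXP} if there is an increasing function $G$ such that, on inputs
of length $N\geq2$ and weight $w$, it runs in time $N^{G(w)}$ and its output has weight
at most $G(w)$. We call a quantity \emph{bounded} if it is at most a function of the
weight of the input. Composing a bounded number of UXP steps gives a UXP algorithm.

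All our instantiations have $\theta=\xi=1$. A UXP algorithm on first-order formulae then
runs in polynomial time for every fixed $k$.

\section{A framework for the fixed negation fragment}\label{sec:framework}

We require UXP algorithms for four tasks. Conversions always preserve equivalence.
\begin{itemize}
  \item[(R1)] Convert a conjunction of atomic formulae into a basic formula.
  \item[(R2)] Convert a conjunction of two basic formulae into a basic formula.
  \item[(R3)] Given a cell $\Gamma$ and variables $\vec y$, convert
  $\exists\vec y\,\Gamma$ into a combination.
  \item[(R4)] Decide whether a cell is satisfiable.
\end{itemize}

\begin{lem}\label{lem:comb}
If \textup{(R1)--(R4)} hold, then \textup{(R3)} and \textup{(R4)} also hold for arbitrary
combinations in place of cells.
\end{lem}

\begin{proof}
Put the combination in disjunctive normal form, treating basic formulae as propositional
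letters. This gives boundedly many disjuncts with boundedly many literals. Make each disjunct
a cell by merging its positive literals with (R2), or by adding $\top$ with (R1) if it has
none. Existential quantification and satisfiability can both be handled disjunct by disjunct.
\end{proof}

\begin{prop}\label{prop:framework}
If \textup{(R1)--(R4)} hold, there is a UXP algorithm that converts a first-order formula
into a combination and decides its satisfiability.
\end{prop}

\begin{proof}
Let $\lnot\Phi_1,\dots,\lnot\Phi_r$ be the outermost negated subformulae of the input $\Phi$.
Outside them, $\Phi$ consists of atoms, conjunctions and existential quantifiers. Moving
these quantifiers to the front gives
\[
  \Phi\equiv\exists\vec y\,(\Psi\land\lnot\Phi_1\land\dots\land\lnot\Phi_r),
\]
where $\Psi$ is a conjunction of atoms. Convert $\Psi$ by (R1), convert each $\Phi_i$
recursively, and eliminate $\exists\vec y$ by Lemma~\ref{lem:comb}. There is one call for
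$\Phi$ and one for each negation, so the number of UXP steps is bounded. Finally, decide
satisfiability of the result by Lemma~\ref{lem:comb}.
\end{proof}

\section{The difference normal form}\label{sec:dfnf}

A \emph{difference normal form}~\cite{Hau14} is a combination
$U_1-(U_2-(\dots-U_\ell))$ in which every $U_j$ is a disjunction of basic formulae. This is
the output format of~\cite{HMP26}. It can be reached by a classical parity argument.

\begin{lem}\label{lem:dfnf}
If \textup{(R1)} and \textup{(R2)} hold, there is a UXP algorithm that converts a combination
into difference normal form.
\end{lem}

\begin{proof}
Every Boolean function is a polynomial over the field with two elements. So a combination of
$s$ basic formulae is equivalent to the exclusive or of $t\leq2^s$ conjunctions
$M_1,\dots,M_t$ of these formulae. For $1\leq j\leq t+1$, put
\[
  U_j:=\bigvee_{J\subseteq\{1,\dots,t\},\ |J|=j}\ \bigwedge_{i\in J}M_i .
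\]
Boundedly many uses of (R1) and (R2) make every disjunct basic. At a point satisfying exactly
$c$ of the $M_i$, the formula $U_j$ holds if and only if $j\leq c$. Hence
$U_1-(U_2-(\dots-U_{t+1}))$ holds there if and only if $c$ is odd.
\end{proof}

Besides (R1), the framework of~\cite[\S4]{HMP26} assumes UXP algorithms for the following
tasks. We keep its labels.
\begin{itemize}
  \item (F1): task (R2), and deciding inclusion between two basic formulae.
  \item (F2): deciding inclusion between two disjunctions of basic formulae.
  \item (F3), (F5): converting $\exists\vec y\,Z$ into difference normal form, for $Z$ basic.
  \item (F4), (F6): converting the \emph{relative universal projection}
  \[
    \pi^\forall_Z(\vec y,U):=(\exists\vec y\,Z)\land\forall\vec y\,(Z\to U)
  \]
  into difference normal form, for $Z$ basic and $U$ a disjunction of basic formulae.
\end{itemize}
In~\cite{HMP26}, connectives are not counted and the parameters of several arguments are
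multiplied. This gives the same notion of UXP, since the two measures bound each other once
a difference normal form is cut off after its first empty disjunction.

\begin{thm}[Haase, Mansutti and Pouly]\label{thm:generic}
Assume \textup{(R1)}.
\begin{enumerate}
  \item If \textup{(F1)--(F6)} hold, then there are UXP algorithms that compute $\lor$,
  $\land$, $-$, $\exists\vec y$ and $\forall\vec y$ on difference normal forms, and that
  decide inclusion between them.
  \item Whenever such algorithms exist, there is a UXP algorithm that decides satisfiability
  of a first-order formula and converts it into difference normal form. If $\xi=1$, it runs
  in polynomial time for every fixed number of negations.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Requirement (R2) is part of (F1). Write a cell as $Z\land\lnot U$ with
$U=X_1\lor\dots\lor X_m$. It is unsatisfiable exactly when $Z$ is included in $U$, so (F2)
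gives (R4). Requirement (R3) follows from (F3)--(F6), because
\[
  \exists\vec y\,(Z\land\lnot U)\equiv(\exists\vec y\,Z)\land\lnot\pi^\forall_Z(\vec y,U).
\]
Lemma~\ref{lem:comb} now provides all the listed operations on combinations, as $\forall$ is
$\lnot\exists\lnot$ and inclusion is unsatisfiability of a difference. Lemma~\ref{lem:dfnf}
restores the normal form.

(2) Take the difference normal forms themselves as basic formulae. Boundedly many of the
given operations collapse any combination into a single basic formula, which can be projected
or tested for inclusion in $\bot$. Thus (R1)--(R4) hold. Apply
Proposition~\ref{prop:framework} and collapse the result.
\end{proof}

\section{Instantiation to weak linear integer arithmetic}\label{sec:wpa}

In this section variables range over $\ZZ$, and atoms are linear equations with integer
coefficients written in binary. We use one external result.

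\begin{prop}[{\cite{KB79}; see also \cite[\S5.3]{Sch86}}]\label{prop:solve}
In polynomial time, one can decide whether a system of linear equations with integer
coefficients has an integer solution and, if so, write the set of its integer solutions as
$\vec v_0+\ZZ\vec v_1+\dots+\ZZ\vec v_s$. One can also compute in polynomial time a basis of
the group generated by given integer vectors.
\end{prop}

\subsection{Setup}
The basic formulae are the \emph{primitive positive} (pp) formulae, that is, existentially
quantified systems of linear equations. Each has weight $1$. Split the free variables into
$\vec x$ and $\vec y=(y_1,\dots,y_d)$, where $\vec y$ is the block to be eliminated. A pp
formula then reads
\[
  X(\vec x,\vec y)\ =\ \exists\vec z\,(A\vec x+B\vec y+C\vec z=\vec b).
\]
Three operations produce pp formulae directly.
\begin{itemize}
  \item \emph{Conjunction} $X\land X'$: stack the systems, keeping their bound variables apart.
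  \item \emph{Quantification} $\exists\vec y\,X$: move the columns of $B$ into $C$.
  \item \emph{Translation} $X(\vec x,\vec y-\vec u)$ by $\vec u\in\ZZ^d$: replace $\vec b$ by
  $\vec b+B\vec u$.
\end{itemize}
In particular (R2) holds, and (R1) amounts to collecting terms.

The \emph{slice} of a formula $\Phi(\vec x,\vec y)$ at $\vec a$ is
$\Phi_{\vec a}:=\{\vec y\in\ZZ^d:\Phi(\vec a,\vec y)\}$. For $X$ as above, define the group
\[
  H(X):=\{\vec h\in\ZZ^d:\exists\vec z\,(B\vec h+C\vec z=\vec 0)\}.
\]
If $B\vec y+C\vec z=\vec b-A\vec a$ has a solution, then its solutions are obtained from that
one by adding the solutions of the homogeneous system. Therefore
\begin{equation}\label{eq:slice}
  \text{every slice $X_{\vec a}$ is empty or a coset of $H(X)$.}
\end{equation}
Note also that $H(Z\land X)\subseteq H(Z)$.

\subsection{Auxiliary lemmas on cosets}
The first lemma deals with large indices and the second with small ones. An index may be
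infinite.

\begin{lem}[Neumann~\cite{Neu54}]\label{lem:large}
Let $H$ be a subgroup of an abelian group, and let $H_1,\dots,H_m$ be subgroups of index
greater than $m$ in $H$. Let each $C_i$ be empty or a coset of $H_i$. Then no coset $\vec v+H$
is contained in $C_1\cup\dots\cup C_m$.
\end{lem}

\begin{proof}
For each $i$, fix $m+1$ elements of $H$ that are pairwise incongruent modulo $H_i$, and let
$\vec u_i$ be one of them, chosen uniformly and independently. Whatever the other summands are,
at most one choice of $\vec u_i$ puts $\vec v+\vec u_1+\dots+\vec u_m$ in $C_i$. So this point
of $\vec v+H$ lies in $C_1\cup\dots\cup C_m$ with probability at most $m/(m+1)<1$.
\end{proof}

\begin{lem}\label{lem:small}
Let $Z$ and $Y$ be pp formulae with $H(Y)\subseteq H(Z)$. In time polynomial in $m$ and the size
of their coefficient matrices, one can decide whether $H(Y)$ has index at most $m$ in $H(Z)$ and,
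if so, compute a set $T\ni\vec0$ with exactly one element from each coset of $H(Y)$ in $H(Z)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:solve} we can test membership in $H(Y)$. We can also compute generators
$\vec g_1,\dots,\vec g_s$ of $H(Z)$, by solving its homogeneous system and deleting the
coordinates of $\vec z$. Start with $T=\{\vec0\}$. While $|T|\leq m$ and some
$\vec u\pm\vec g_j$ with $\vec u\in T$ lies outside $T+H(Y)$, add that vector to $T$.

The elements of $T$ stay pairwise incongruent modulo $H(Y)$. So if $|T|$ reaches $m+1$, the index
exceeds $m$. Otherwise, at the end $T+H(Y)$ contains $\vec 0$ and is closed under adding each
$\pm\vec g_j$, hence equals $H(Z)$. At most $m$ vectors are added, each a sum of at most $m$ signed
generators, which gives the time bound.
\end{proof}

\subsection{Requirements (R3) and (R4): projection and satisfiability}

\begin{lem}\label{lem:elim}
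There is a UXP algorithm that, given a cell $\Gamma=Z\land\lnot X_1\land\dots\land\lnot X_m$ and
variables $\vec y$, converts $\exists\vec y\,\Gamma$ into a combination of at most $(m+1)!$ pp
formulae, none of which has a free variable in $\vec y$.
\end{lem}

\begin{proof}
We recurse on $m$. Put $Y_i:=Z\land X_i$, so that
$\Gamma_{\vec a}=Z_{\vec a}\setminus\bigcup_i(Y_i)_{\vec a}$ for all $\vec a$. Use
Lemma~\ref{lem:small} to find out which of the following cases applies.

\smallskip\noindent
\textbf{Case 1: every $H(Y_i)$ has index greater than $m$ in $H(Z)$.} This includes $m=0$. By
\eqref{eq:slice} and Lemma~\ref{lem:large}, $\Gamma_{\vec a}$ is non-empty whenever $Z_{\vec a}$
is. Hence $\exists\vec y\,\Gamma\equiv\exists\vec y\,Z$, and we return this pp formula.

\smallskip\noindent
\textbf{Case 2: some $H(Y_i)$ has index at most $m$ in $H(Z)$.} Say $i=m$, and let $T\ni\vec0$
be the set of coset representatives from Lemma~\ref{lem:small}. Then
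\begin{equation}\label{eq:complement}
  Z\land\lnot X_m\ \equiv\
  (Z\land\lnot\exists\vec y\,Y_m)\ \lor
  \bigvee_{\vec u\in T\setminus\{\vec0\}}Y_m(\vec x,\vec y-\vec u).
\end{equation}
To see this, compare the slices at any $\vec a$. If $(Y_m)_{\vec a}$ is empty, both sides have
slice $Z_{\vec a}$. Otherwise, by \eqref{eq:slice}, $Z_{\vec a}$ is the disjoint union of the sets
$(Y_m)_{\vec a}+\vec u$ for $\vec u\in T$, and the slice of either side is the union of those with
$\vec u\neq\vec0$.

Let $R:=\lnot X_1\land\dots\land\lnot X_{m-1}$. Since $\lnot\exists\vec y\,Y_m$ does not depend on
$\vec y$, \eqref{eq:complement} gives
\[
  \exists\vec y\,\Gamma\ \equiv\
  \big((\lnot\exists\vec y\,Y_m)\land\exists\vec y\,(Z\land R)\big)\ \lor
  \bigvee_{\vec u\in T\setminus\{\vec0\}}
  \exists\vec y\,\big(Y_m(\vec x,\vec y-\vec u)\land R\big).
\]
Here $\exists\vec y\,Y_m$ is a pp formula. The other $|T|\leq m$ quantifier blocks apply to cells
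with $m-1$ negated conjuncts, and we eliminate them recursively.

\smallskip
The largest possible number $c_m$ of calls satisfies $c_0=1$ and $c_m\leq1+m\,c_{m-1}$, so
$c_m\leq(m+1)!$. Each call contributes one pp formula to the output, and its own work is
polynomial in the size of its input. The algorithm is therefore UXP.
\end{proof}

\begin{exa}
Write $a\mid t$ for the pp formula $\exists z\,(t=az)$, and consider
\[
  \exists y\,\big(\top\land\lnot(7\mid x+y)\land\lnot(2\mid y-x)\land\lnot(2\mid y)\big).
\]
The last conjunct has index $2$. As $\lnot\exists y\,(2\mid y)$ is false, only the branch with
$Z=(2\mid y-1)$ matters, and there $H(Z)=2\ZZ$. Now $\lnot(2\mid y-x)$ has index $1$, so it leaves
the scope of the quantifier as $\lnot\exists y\,(2\mid y-1\land2\mid y-x)$. The remaining negated
conjunct has index $7>1$ and is deleted. The result says that $x$ is not odd.\hfill$\diamond$
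\end{exa}

A \emph{shifted lattice} is the empty set or a set $\vec v_0+\ZZ\vec v_1+\dots+\ZZ\vec v_s$, given
by an integer base point $\vec v_0$ and linearly independent integer vectors
$\vec v_1,\dots,\vec v_s$.

\begin{thm}[Haase, Mansutti and Pouly]\label{thm:wpa}
For every fixed $k$, there is a polynomial-time algorithm that, given a weak PA formula with at
most $k$ negations, decides its satisfiability and computes its set of solutions as a difference
normal form over shifted lattices.
\end{thm}

\begin{proof}
We have seen (R1) and (R2), and Lemma~\ref{lem:elim} gives (R3). For (R4), apply that lemma with
$\vec y$ consisting of all free variables of the cell. The result is a combination of pp sentences,
which we evaluate by Proposition~\ref{prop:solve}. Proposition~\ref{prop:framework} and
Lemma~\ref{lem:dfnf} now decide satisfiability and produce a difference normal form over pp
formulae. Turn each of these into a shifted lattice by Proposition~\ref{prop:solve}: solve its
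system, delete the coordinates of the bound variables, and replace the generators by a basis.
\end{proof}

\subsection{The degree of the polynomial}
Theorem~\ref{thm:wpa} is now proved. Inspecting the same algorithm shows that the problem is
fixed-parameter tractable in $k$.

\begin{prop}\label{prop:fpt}
There are a computable function $f$ and a constant $c$ such that the algorithm of
Theorem~\ref{thm:wpa} runs in time $f(k)\cdot|\Phi|^c$ on every formula $\Phi$ with $k$ negations.
\end{prop}

\begin{proof}
Let $N=|\Phi|$. There is a computable bound $t=t(k)$ on the number of pp formulae created, on the
weights of all combinations, on the number of propositional steps, and on the number of calls to
Lemma~\ref{lem:small} and direct calls to Proposition~\ref{prop:solve}. It suffices to bound the
size of every pp formula by a fixed polynomial in $2^tN$.

Each pp formula is read off from $\Phi$ or obtained from earlier ones by conjunction,
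quantification or translation. The first two operations copy entries and pad with zeros, and the
third leaves the coefficient matrix unchanged. So every coefficient matrix has $O(2^tN)$ rows and
columns, with entries of $O(N)$ bits. Lemma~\ref{lem:small} computes the translation vectors from
coefficient matrices alone, with $m\leq t$, so their size is at most a fixed polynomial in $2^tN$.
Finally, each entry of a right-hand side $\vec b$ is an $O(N)$-bit constant from $\Phi$ plus at most
$t$ products of a matrix row with a translation vector.
\end{proof}

\section{Two further instantiations}\label{sec:further}

\subsection{Weak linear real arithmetic}
For $(\RR,0,1,+,=)$, interpret the same pp formulae over $\RR$. Replace
Proposition~\ref{prop:solve} by Gaussian elimination, which takes polynomial time on rational
data~\cite{Edm67}. The groups $H(X)$ are now linear subspaces with rational bases, so every index is
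$1$ or infinite. In place of Lemma~\ref{lem:small}, test whether a basis of $H(Z)$ lies in $H(Y)$,
and if so take $T=\{\vec0\}$. Statement~\eqref{eq:slice} and Lemmas~\ref{lem:large}
and~\ref{lem:elim} hold with the same proofs. This establishes (R1)--(R4), and Gaussian elimination
turns each pp formula of the output into an affine subspace given by a point and a basis.

\subsection{Presburger arithmetic with one variable per inequality}
Here the atoms are $x\leq c$ and $x\geq c$ over $\ZZ$. We include the verification for completeness;
it is essentially that of~\cite[\S4]{HMP26}. Take conjunctions of atoms as basic formulae, so that
(R1) and (R2) are immediate. The negation of an atom is equivalent to an atom. A cell of length $N$
with $m$ negated conjuncts therefore expands into at most $N^m$ conjunctions of atoms, each tested by
comparing bounds. This gives (R4).

For (R3), split each basic formula as $X=X'\land X''$, where $X''$ collects the atoms on $\vec y$.
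Distributing $\lnot X_i\equiv\lnot X_i'\lor\lnot X_i''$ gives
\[
  \exists\vec y\,\Big(Z\land\bigwedge_{i=1}^m\lnot X_i\Big)\ \equiv
  \bigvee_{J\subseteq\{1,\dots,m\}}
  \Big(Z'\land\bigwedge_{i\notin J}\lnot X_i'\land
  \exists\vec y\,\big(Z''\land\bigwedge_{i\in J}\lnot X_i''\big)\Big).
\]
The quantified formulae on the right are sentences, which (R4) evaluates.

Applying Proposition~\ref{prop:framework} and Lemma~\ref{lem:dfnf} to both theories yields the
following.

\begin{thm}[Haase, Mansutti and Pouly]
Fix $k$. In weak linear real arithmetic, and in Presburger arithmetic with one variable per
inequality, formulae with at most $k$ negations can be tested for satisfiability and converted into
difference normal form in polynomial time.
\end{thm}

\section{Conclusion}

With a fixed number of negations, the Boolean structure of a formula can be handled by brute force,
and the real task is to project a single cell. In weak PA this takes one case distinction on whether
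an index exceeds the number of negated conjuncts. The resulting algorithm has running time
$f(k)\cdot|\Phi|^{c}$. Our bound on $f$ is a tower of exponentials of height $O(k)$, because each
level of nested negation calls for a new disjunctive normal form and a new elimination. We have not
determined whether $f$ can be made elementary.

\end{document}
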